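\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}

\title{Convergence of the Euler-$\alpha$ and Birkhoff-Rott-$\alpha$ approximations of the 2D Euler equations without an energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that solutions of the two-dimensional Euler-$\alpha$ equations converge, along a subsequence and for all times, to a weak solution of the Euler equations in symmetrized vorticity form, whenever the initial vorticity is a finite Radon measure whose singular part has one sign. The measure may have atoms, unbounded support and locally infinite kinetic energy. The main point is that concentration of vorticity of one sign leaves no defect term in the limit equation. We also show that (i) convergence holds, on an explicit time interval, for vortex sheets of both signs whose positive and negative parts are initially a positive distance apart, and (ii) for weakly convergent initial data, the conclusion can be destroyed by a single vortex dipole of arbitrarily small circulation.
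\end{abstract}

\section{Introduction}\label{sec:intro}

The Euler-$\alpha$ model of Holm, Marsden and Ratiu \cite{HMR} regularizes the equations of an ideal fluid without adding dissipation. In the plane it has a unique global solution for every finite measure of initial vorticity \cite{OS}. It therefore assigns an evolution to vortex sheets, to point vortices, and to any superposition of them. The question studied here is for which of these data the evolution approaches a solution of the Euler equations as the regularization is removed.

In terms of the vorticity $q$, the two-dimensional (2D) Euler equations are
\begin{equation}\label{eq:Euler}
\partial_t q+v\cdot\nabla q=0,\qquad v=K*q,\qquad q|_{t=0}=q^{in},
\end{equation}
where $K(x)=x^\perp/(2\pi|x|^2)$. Delort \cite{Delort} constructed global weak solutions for compactly supported nonnegative measures $q^{in}\in H^{-1}$. An integrable part of either sign may be added \cite{Delort,VW,S95}, and such solutions also arise from vanishing viscosity \cite{Majda,S95} and from vortex methods \cite{LX,S96}. Flows with a mirror symmetry were treated in \cite{LNX}. In these works the $H^{-1}$ hypothesis, which means that the kinetic energy is locally finite, is what prevents the approximate vorticities from concentrating at points. Recently Li \cite{Li} obtained global weak solutions for compactly supported measures in $H^{-1}$ of arbitrary sign, by adapting the convex integration scheme of \cite{BCK}. That construction also requires locally finite energy, and it does not address the limit of a given regularization.

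Less is known when the energy is locally infinite. Schochet \cite{S96} observed that the symmetrized form of \eqref{eq:Euler} makes sense for every finite measure if self-interaction is omitted, and that it then contains the point vortex system. Solutions are available for particular classes, such as $L^1$ vorticity \cite{BBC}, or point vortices in an $L^p$ background with $p>2$ \cite{LMN}. The inviscid limit for finitely many point vortices was established in \cite{Gallay}. For general nonnegative measures the closest work to ours is that of Poupaud \cite{Poupaud}. He proved global existence and stability for a relaxed equation, which contains an additional unknown, the diagonal defect measure, carried by the atoms of the vorticity. See \cite{Miot} for a later use of this notion.

The Euler-$\alpha$ equations are
\begin{equation}\label{eq:EulerAlpha}
\partial_t q+u\cdot\nabla q=0,\qquad u=(1-\alpha^2\Delta)^{-1}K*q,\qquad q|_{t=0}=q^{in},
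\end{equation}
where $\alpha>0$ is a length. Bardos, Linshiz and Titi \cite[Theorem 3.1]{BLT} proved that a subsequence of their solutions converges to a weak solution of \eqref{eq:Euler} as $\alpha\to0$, under three assumptions: $q^{in}$ is nonnegative, has compact support, and belongs to $H^{-1}_{loc}$. Gotoda \cite{Gotoda} extended this, under the same three assumptions, to general filters and to discretized data with mesh size $O(\alpha)$. The half-plane, again with $H^{-1}$ data of one sign, was considered in \cite{BILN}, and strong convergence for $L^p$ vorticity on the torus, $p>1$, was proved in \cite{ACS}.

In this paper we remove the energy and support assumptions from the convergence theorem of \cite{BLT}, and require a sign only of the singular part of $q^{in}$. For nonnegative measures the data may also be approximated by arbitrary nonnegative measures, with no relation to $\alpha$. In this generality concentration does occur, and we prove that it does not affect the equation: the defect term of \cite{Poupaud} is zero. To our knowledge, even the existence of a solution without a defect term is new for general nonnegative measures. The argument shows, more generally, that a limit can fail to solve \eqref{eq:Euler} only if positive and negative vorticity concentrate at the same place and time.

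Section~\ref{sec:prelim} fixes the weak formulations. Section~\ref{sec:conv} contains the main result, Theorem~\ref{thm:main}, the general criterion behind it, and consequences for point vortex and viscous approximations. In Section~\ref{sec:mixed} we show that vorticity of one sign and mass $m$ spreads by at most $\sqrt{mt}$ in time $t$, uniformly in $\alpha$. This gives convergence, locally in time, for separated sheets of opposite signs, with no symmetry or smoothness assumption. Section~\ref{sec:BR} restates the results for the Birkhoff-Rott-$\alpha$ (BR-$\alpha$) equation. In Section~\ref{sec:dipole} we construct Euler-$\alpha$ solutions, made of four point vortices, whose limit does not solve \eqref{eq:Euler}. The initial data in this example vary with $\alpha$. We do not settle convergence for a fixed measure of arbitrary sign, and we make no claim of uniqueness.

\section{Euler-$\alpha$ equations}\label{sec:prelim}

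Let $\M$ be the space of finite signed Radon measures on $\R^2$, with the total variation norm $\|\cdot\|$. Weak-$*$ convergence refers to test functions in $C_0(\R^2)$, and $\mu=\mu^+-\mu^-$ is the Jordan decomposition. We write $q_t$ for the vorticity at time $t$. Matrices carry the inner product $A:S=\sum A_{ij}S_{ij}$ and the associated norm.

The Green function of $1-\alpha^2\Delta$ is the probability density $G^\alpha(x)=(2\pi\alpha^2)^{-1}K_0(|x|/\alpha)$, where $K_0$ is the modified Bessel function. Thus the velocity in \eqref{eq:EulerAlpha} is $u=K^\alpha*q$, with
\begin{equation}\label{eq:kernel}
K^\alpha(x)=P\Big(\frac{|x|}{\alpha}\Big)K(x),\qquad P(r)=\int_0^r sK_0(s)\,ds,\qquad 0\le P\le1,\qquad \lim_{r\to\infty}P(r)=1 .
\end{equation}
For $\alpha>0$ this kernel is odd, bounded and continuous. It equals $\nabla^\perp\Psi^\alpha$, where $\Psi^\alpha=G^\alpha*\frac1{2\pi}\log|\cdot|$. We put $K^0=K$ and $K(0)=0$. For $\alpha\ge0$ let
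\[
H^\alpha_\psi(x,y)=\tfrac12K^\alpha(x-y)\cdot\big(\nabla\psi(x)-\nabla\psi(y)\big),\qquad H_\psi=H^0_\psi .
\]
These functions vanish on the diagonal $x=y$, and off the diagonal
\begin{equation}\label{eq:Hbound}
|H^\alpha_\psi(x,y)|\le|H_\psi(x,y)|\le\frac1{4\pi}\min\Big\{\|D^2\psi\|_{L^\infty},\ \frac{2\|\nabla\psi\|_{L^\infty}}{|x-y|}\Big\}.
\end{equation}
If $\psi$ has compact support, they tend to zero at infinity in $\R^4$.

A \emph{weak solution} on $[0,T]$ of \eqref{eq:EulerAlpha} if $\alpha>0$, or of \eqref{eq:Euler} if $\alpha=0$, is a bounded, weak-$*$ continuous map $q:[0,T]\to\M$ with $q_0=q^{in}$ such that
\begin{equation}\label{eq:weak}
W^\alpha(q;\psi,t):=\langle q_t-q_0,\psi\rangle-\int_0^t\!\!\iint H^\alpha_\psi(x,y)\,dq_s(x)\,dq_s(y)\,ds=0
\end{equation}
for all $\psi\in C_c^\infty(\R^2)$ and $t\in[0,T]$. The time integral makes sense: $s\mapsto q_s\otimes q_s$ is weak-$*$ continuous, so its pairing with any bounded Borel function is Borel in $s$.

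For $\alpha=0$ this is the formulation of Schochet \cite{S95,S96}. For finitely many distinct moving point masses of constant strengths it is the point vortex system. If $v=K*q\in L^\infty(0,T;L^2_{loc})$, then $q_t$ has no atoms, the value of $H_\psi$ on the diagonal is irrelevant, and \eqref{eq:weak} is equivalent to the distributional Euler equations for $v$; see \cite{S95}. In that case it is the notion used in \cite{BLT}.

We rely on the following result, in the form stated in \cite[Theorem 2.1]{BLT}.

\begin{theorem}[Oliver and Shkoller \cite{OS}]\label{thm:OS}
For $\alpha>0$ and $q^{in}\in\M$, equations \eqref{eq:EulerAlpha} have a unique global weak solution. It is the push-forward $q_t=(\eta_t)_\#q^{in}$ by homeomorphisms $\eta_t$ of $\R^2$ that preserve Lebesgue measure, are $C^1$ in $t$, and satisfy $\partial_t\eta_t=(K^\alpha*q_t)\circ\eta_t$, $\eta_0=\mathrm{id}$.
\end{theorem}

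In particular $q_t^\pm=(\eta_t)_\#(q^{in})^\pm$ and $\|q_t\|=\|q^{in}\|$. For fixed $\alpha$ the velocity is bounded.

\section{Convergence to an Euler solution without an energy bound}\label{sec:conv}

The singular part of $q^{in}$ with respect to Lebesgue measure is nonnegative exactly when $(q^{in})^-\in L^1(\R^2)$. We state our main result for this choice of sign. The other choice is treated in the same way.

\begin{theorem}\label{thm:main}
Let $q^{in}\in\M$ have nonnegative singular part, let $0<\alpha_n\to0$, and let $q^n$ be the solution of the Euler-$\alpha_n$ equations with initial vorticity $q^{in}$. There is a global weak solution $q$ of the Euler equations with $q_0=q^{in}$ such that, along a subsequence and locally uniformly in $t\ge0$,
\begin{equation}\label{eq:conv}
q^n_t\to q_t\ \text{ weak-$*$ in }\M,\qquad K^{\alpha_n}*q^n_t\to K*q_t\ \text{ in }L^p_{loc}(\R^2),\quad 1\le p<2 .
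\end{equation}
The same holds for any initial data $q^n_0$ that converge weak-$*$ to $q^{in}$ and have uniformly integrable negative parts, that is,
\begin{equation}\label{eq:UI}
\lim_{\delta\to0}\ \sup_n\ \sup_{|E|\le\delta}\,(q^n_0)^-(E)=0 .
\end{equation}
\end{theorem}

We deduce this from a criterion which involves neither a sign nor a flow map.

\begin{theorem}\label{thm:criterion}
Let $0\le\alpha_n\to0$, and let $q^n:[0,T]\to\M$ be weak-$*$ continuous maps such that
\begin{equation}\label{eq:approx}
\|q^n_t\|\le M,\qquad \lim_{n\to\infty}\sup_{0\le t\le T}|W^{\alpha_n}(q^n;\psi,t)|=0\quad\text{for every }\psi\in C_c^\infty(\R^2).
\end{equation}
Assume that
\begin{equation}\label{eq:nodipole}
h(r):=\limsup_{n\to\infty}\int_0^T\big((q^n_t)^+\otimes(q^n_t)^-\big)\big(\{|x-y|<r\}\big)\,dt\longrightarrow0\quad\text{as }r\to0 .
\end{equation}
Then a subsequence converges as in \eqref{eq:conv}, uniformly on $[0,T]$, and every such limit is a weak solution of the Euler equations.
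\end{theorem}

The argument of Delort and Schochet needs \eqref{eq:nodipole} with $|q^n_t|\otimes|q^n_t|$ in place of $(q^n_t)^+\otimes(q^n_t)^-$. That stronger condition already fails for a single point vortex.

The proof consists of three lemmas. The first is routine compactness. The second locates the possible defect on the atoms of the limit, and is a version for signed measures of the description in \cite{Poupaud}. The third, which is the new step, shows that such a defect must vanish. Throughout, $\theta:[0,\infty)\to[0,1]$ is a continuous function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\begin{lemma}\label{lem:compact}
Under \eqref{eq:approx}, a subsequence converges as in \eqref{eq:conv}, uniformly on $[0,T]$. The limit $q$ is weak-$*$ continuous, satisfies $\|q_t\|\le M$, and is Lipschitz with values in $H^{-4}(\R^2)$. Moreover, $q^n_t\otimes q^n_t\to q_t\otimes q_t$ weak-$*$ for every $t$.
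\end{lemma}

\begin{proof}
By \eqref{eq:Hbound} and \eqref{eq:approx}, the function $t\mapsto\langle q^n_t,\psi\rangle$ differs by a uniformly vanishing error from a function with Lipschitz constant at most $M^2\|D^2\psi\|_{L^\infty}/4\pi$. Apply the Arzel\`a-Ascoli theorem for $\psi$ in a countable subset of $C_c^\infty$ that is dense in $C_0$. This gives the uniform weak-$*$ convergence, and the Lipschitz bound follows from $\|D^2\psi\|_{L^\infty}\le C\|\psi\|_{H^4}$. The products converge because the functions $f(x)g(y)$ span a dense subspace of $C_0(\R^4)$.

For the velocities, note that $\theta(|\cdot|/r)K^{\alpha}$ has $L^p$ norm at most $C_pr^{2/p-1}$ for all $\alpha\ge0$. For fixed $r$, the remainder $(1-\theta(|\cdot|/r))K^{\alpha_n}$ converges uniformly to a function in $C_0$, whose translates by a bounded set of vectors form a relatively compact subset of $C_0$. Hence the convolution of the remainder with $q^n_t$ converges, uniformly in $t$ and locally uniformly in space. Now let $r\to0$.
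\end{proof}

Since $H^{-4}$ is a Hilbert space, the derivative $\dot q_t\in H^{-4}$ exists in the strong sense for almost every $t$.

\begin{lemma}\label{lem:defect}
Assume also \eqref{eq:nodipole}. Then the following holds for almost every $t$. If $x_j$ are the distinct atoms of $q_t$, with masses $m_j=q_t(\{x_j\})\ne0$, there are symmetric matrices $A_j$ with $|A_j|\le m_j^2/4\pi$ such that
\begin{equation}\label{eq:defect}
\langle\dot q_t,\psi\rangle=\iint H_\psi\,dq_t\,dq_t+\sum_jA_j:D^2\psi(x_j)\qquad\text{for all }\psi\in C_c^\infty(\R^2).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\psi$, and set
\[
\theta_r(x,y)=\theta\Big(\frac{|x-y|}r\Big),\qquad g(x,y)=\frac1{4\pi}\int_0^1\big|D^2\psi\big(y+\lambda(x-y)\big)\big|\,d\lambda .
\]
Then $|H^{\alpha_n}_\psi|\le g$ and $\theta_rg\in C_c(\R^4)$. By \eqref{eq:kernel}, $(1-\theta_r)H^{\alpha_n}_\psi\to(1-\theta_r)H_\psi$ in $C_0(\R^4)$. Every $\mu\in\M$ satisfies
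\[
|\mu|\otimes|\mu|=\mu\otimes\mu+2\,\mu^+\otimes\mu^-+2\,\mu^-\otimes\mu^+,
\]
and therefore
\[
\Big|\iint\theta_rH^{\alpha_n}_\psi\,d\mu\,d\mu\Big|\le\iint\theta_rg\,d\mu\,d\mu+4\|g\|_{L^\infty}(\mu^+\otimes\mu^-)(\{|x-y|<r\}).
\]
We use this with $\mu=q^n_s$ and let $n\to\infty$ in \eqref{eq:approx}. For $t_1<t_2$, Lemma~\ref{lem:compact} and dominated convergence in time give
\[
\Big|\langle q_{t_2}-q_{t_1},\psi\rangle-\int_{t_1}^{t_2}\!\!\iint(1-\theta_r)H_\psi\,dq_s\,dq_s\,ds\Big|\le\int_{t_1}^{t_2}\!\!\iint\theta_rg\,dq_s\,dq_s\,ds+4\|g\|_{L^\infty}h(r).
\]
As $r\to0$, $\theta_r$ tends pointwise to the indicator function of the diagonal. Hence
\[
\Big|\langle q_{t_2}-q_{t_1},\psi\rangle-\int_{t_1}^{t_2}\!\!\iint H_\psi\,dq_s\,dq_s\,ds\Big|\le\frac1{4\pi}\int_{t_1}^{t_2}\sum_xq_s(\{x\})^2\,|D^2\psi(x)|\,ds .
\]
By the Lebesgue differentiation theorem, for almost every $t$,
\begin{equation}\label{eq:defectbound}
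\Big|\langle\dot q_t,\psi\rangle-\iint H_\psi\,dq_t\,dq_t\Big|\le\frac1{4\pi}\sum_jm_j^2\,|D^2\psi(x_j)| .
\end{equation}
Both sides are continuous in $\psi$ for the $H^4$ norm. Using a countable dense set of test functions, we may thus take the exceptional set of times independent of $\psi$.

Fix $t$ outside this set. Consider the space of sequences $(S_j)$ of symmetric matrices with the weighted $\ell^1$ norm $\frac1{4\pi}\sum m_j^2|S_j|$. By \eqref{eq:defectbound}, the linear functional of $\psi$ on its left side depends only on the sequence $(D^2\psi(x_j))$, and has norm at most one on the subspace of such sequences. The Hahn-Banach theorem and the duality of $\ell^1$ and $\ell^\infty$ provide the matrices $A_j$.
\end{proof}

One would like to test \eqref{eq:defect} with a quadratic function centered at an atom. Local second moments are used in this way for the Keller-Segel model; see \cite{DS}. Here, however, we know nothing about how the atoms move, appear or disappear. We therefore let $q_t$ itself choose the center, by testing $q_t\otimes q_t$.

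\begin{lemma}\label{lem:vanish}
Let $q:[0,T]\to\M$ be bounded, and Lipschitz with values in $H^{-4}$. If the conclusion of Lemma~\ref{lem:defect} holds, then for almost every $t$ all the matrices $A_j$ are zero.
\end{lemma}

\begin{proof}
Let $S$ be a symmetric matrix and $\chi\in C_c^\infty(\R^2)$. Choose an even function $\varphi\in C_c^\infty(\R^2)$ with $\varphi(z)=\frac12Sz\cdot z$ near the origin. For $0<r<1$ define
\[
\Phi_r(x,y)=r^2\chi(x)\chi(y)\,\varphi\Big(\frac{x-y}r\Big),\qquad F_r(t)=\iint\Phi_r\,dq_t\,dq_t .
\]
Then $|F_r|\le Cr^2$. Here and below $C$ is independent of $r$ and $t$. The kernel $\Phi_r$ is smooth, symmetric and compactly supported, so it defines a bounded symmetric bilinear form on $H^{-4}$. Hence $F_r$ is Lipschitz, and whenever $\dot q_t$ exists,
\[
F_r'(t)=2\langle\dot q_t,\psi_{r,t}\rangle,\qquad \psi_{r,t}(x)=\int\Phi_r(x,y)\,dq_t(y)\in C_c^\infty(\R^2).
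\]
We have $|\nabla_x\Phi_r|\le Cr$ and $D_x^2\Phi_r=\chi(x)\chi(y)(D^2\varphi)((x-y)/r)+O(r)$. Consequently
\begin{equation}\label{eq:psi}
\|\nabla\psi_{r,t}\|_{L^\infty}\le Cr,\qquad \|D^2\psi_{r,t}\|_{L^\infty}\le C,\qquad \lim_{r\to0}D^2\psi_{r,t}(x)=\chi(x)^2q_t(\{x\})\,S\quad\text{for every }x .
\end{equation}
By \eqref{eq:Hbound} and \eqref{eq:psi}, the functions $H_{\psi_{r,t}}$ are uniformly bounded and tend to zero at every point of $\R^4$. Their integrals against $q_t\otimes q_t$ therefore tend to zero. Inserting $\psi_{r,t}$ into \eqref{eq:defect}, we find for almost every $t$ that $|F_r'(t)|\le C$ and
\[
\lim_{r\to0}F_r'(t)=\Lambda(t):=2\sum_j\chi(x_j)^2\,m_j\,A_j:S .
\]
In particular $\Lambda$ is measurable, so no measurable choice of $x_j$ or $A_j$ is needed. For all $t_1<t_2$, dominated convergence gives
\[
\int_{t_1}^{t_2}\Lambda\,dt=\lim_{r\to0}\big(F_r(t_2)-F_r(t_1)\big)=0 .
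\]
Thus $\Lambda=0$ almost everywhere.

Let $S$ run through a basis of the symmetric matrices. For every disk with rational center and radius, take one $\chi$ with values in $[0,1]$, equal to $1$ on the disk and supported in the doubled disk. Outside a single null set of times, $\Lambda(t)=0$ for all these choices. Fix such a time and an index $j$, and let the disks contain $x_j$ and shrink to it. Since $\sum_k|m_k||A_k|<\infty$, we obtain $m_jA_j:S=0$. As $m_j\ne0$, it follows that $A_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By the three lemmas, $\langle\dot q_t,\psi\rangle=\iint H_\psi\,dq_t\,dq_t$ for almost every $t$. Integration in time gives \eqref{eq:weak} with $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant sequence $q^n_0=q^{in}$ satisfies \eqref{eq:UI}, so it suffices to prove the second assertion. A weak-$*$ convergent sequence is bounded, say by $M$, and thus \eqref{eq:approx} holds by Theorem~\ref{thm:OS}. Since the flow preserves area,
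\[
(q^n_t)^-\big(B(x,r)\big)\le\sup_{|E|\le\pi r^2}(q^n_0)^-(E)\qquad\text{for all }x,\ t .
\]
Integrating in $x$ against $(q^n_t)^+$ and using \eqref{eq:UI}, we obtain \eqref{eq:nodipole} for every $T$. Apply Theorem~\ref{thm:criterion} with $T=1,2,\dots$ and take a diagonal subsequence.
\end{proof}

Theorem~\ref{thm:criterion} uses only the last two properties of $P$ in \eqref{eq:kernel}. It therefore applies equally to the positive radial filters of \cite{Gotoda}, including vortex blobs. With $\alpha_n=0$ it gives the following.

\begin{corollary}\label{cor:other}
\emph{(i)} Let $q^n$ be nonnegative weak solutions of the Euler equations with bounded masses, and suppose that $q^n_t\to q_t$ weak-$*$ for every $t\in[0,T]$. Then $q$ is a weak solution. In particular, this holds for systems of point vortices with positive circulations of bounded sum, whatever their number and their distinct initial positions.

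\emph{(ii)} For every nonnegative $q^{in}\in\M$, the Navier-Stokes vorticities with initial value $q^{in}$ and viscosities $\nu_n\to0$ converge, along a subsequence, to a global weak solution of the Euler equations.
\end{corollary}

\begin{proof}
In both cases $h=0$, and (i) follows at once. In (ii) we use the global solutions of \cite{GMO}. They are smooth for $t>0$, nonnegative, of mass at most $\|q^{in}\|$, and attain $q^{in}$ weak-$*$. They satisfy $W^0(q^n;\psi,t)=\nu_n\int_0^t\langle q^n_s,\Delta\psi\rangle\,ds$, which implies \eqref{eq:approx}.
\end{proof}

When the initial energy is locally finite, our limits are weak solutions in the usual velocity sense. We include the standard argument, which needs no sign.

\begin{proposition}\label{prop:energy}
Let $q^{in}\in\M\cap H^{-1}_{loc}$ have compact support. If the Euler-$\alpha_n$ solutions with initial value $q^{in}$ converge to $q$ as in \eqref{eq:conv} on $[0,T]$, then $K*q\in L^\infty(0,T;L^2_{loc})$.
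\end{proposition}

\begin{proof}
Choose $\bar q\in C_c^\infty$ with the same integral as $q^{in}$. For fixed $\alpha>0$ the solution $q^\alpha_t$ has compact support, and
\[
\mathcal E(t):=-\iint\Psi^\alpha(x-y)\,d(q^\alpha_t-\bar q)\,d(q^\alpha_t-\bar q)=\frac1{4\pi^2}\int\frac{|\widehat{q^\alpha_t}-\widehat{\bar q}\,|^2}{|k|^2(1+\alpha^2|k|^2)}\,dk\ \ge\ \|K^\alpha*(q^\alpha_t-\bar q)\|_{L^2}^2 .
\]
The hypotheses bound $\mathcal E(0)$ independently of $\alpha$. Differentiating along the flow, we have
\[
\frac d{dt}\iint\Psi^\alpha(x-y)\,dq^\alpha_t\,dq^\alpha_t=2\int(\nabla\Psi^\alpha*q^\alpha_t)\cdot(\nabla^\perp\Psi^\alpha*q^\alpha_t)\,dq^\alpha_t=0 .
\]
Hence $\mathcal E'=2\iint H^\alpha_\psi\,dq^\alpha_t\,dq^\alpha_t$ with $\psi=\Psi^\alpha*\bar q$. Since $\|D^2\psi\|_{L^\infty}\le\|\nabla(K*\bar q)\|_{L^\infty}$, \eqref{eq:Hbound} gives $\mathcal E(t)\le C(1+t)$ uniformly in $\alpha$. By \eqref{eq:conv} and Fatou's lemma, $\|K*(q_t-\bar q)\|_{L^2}^2\le C(1+t)$.
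\end{proof}

Thus Theorem~\ref{thm:main} contains \cite[Theorem 3.1]{BLT}.

\section{Convergence of separated vortex sheets of opposite signs}\label{sec:mixed}

We now allow singular parts of both signs. For $2<p<\infty$, let $C_p$ be a constant such that $\||K|*|f|\|_{L^\infty}\le C_p(\|f\|_{L^1}+\|f\|_{L^p})$ for all $f$.

\begin{theorem}\label{thm:mixed}
Let $q^{in}=\mu^1-\mu^2+f$, where $\mu^1,\mu^2\in\M$ are nonnegative and nonzero, $f\in L^1\cap L^p$ with $2<p<\infty$, and $d=\dist(\supp\mu^1,\supp\mu^2)>0$. Put
\[
m=\|\mu^1\|+\|\mu^2\|,\qquad U=C_p(\|f\|_{L^1}+\|f\|_{L^p}),\qquad T=\min\Big\{\frac{d^2}{10\,m},\ \frac d{100\,U}\Big\},
\]
the second entry being omitted if $f=0$. For every sequence $0<\alpha_n\to0$, a subsequence of the Euler-$\alpha_n$ solutions with initial value $q^{in}$ converges on $[0,T]$, as in \eqref{eq:conv}, to a weak solution of the Euler equations. If $q^{in}\in H^{-1}_{loc}$ has compact support, the limit velocity belongs to $L^\infty(0,T;L^2_{loc})$.
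\end{theorem}

We must keep the two signs apart, although there is no bound on the velocity that is uniform in $\alpha$. This is done by the next lemma. It uses the cancellation for radial test functions that underlies the confinement estimates for bounded vorticity \cite{Marchioro,ISG}; see \cite{CFW} for recent progress, and \cite{ALN} for Euler-$\alpha$ with $\alpha$ fixed. What we need is a bound that depends on the mass alone.

\begin{lemma}\label{lem:speed}
Let $\eta$ and $u$ be the flow and the velocity of an Euler-$\alpha$ solution, $\alpha>0$. Let $\mu_0\ge0$ have mass $m\in(0,\infty)$, and put $\mu_t=(\eta_t)_\#\mu_0$. Suppose that, for one choice of sign, $|u\pm K^\alpha*\mu_t|\le V$ on $\supp\mu_t$ for $0\le t\le t_1$. Then
\[
\dist(x,\supp\mu_0)\le\sqrt{mt_1}+Vt_1\qquad\text{for all }x\in\supp\mu_{t_1}.
\]
\end{lemma}

\begin{proof}
Let $t_1>0$. Take a point at distance $D>\sqrt{mt_1}+Vt_1$ from $\supp\mu_0$, and place the origin there. Set
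\[
\ell=\tfrac12\sqrt{mt_1},\qquad R(t)=D-\ell-\Big(V+\frac m{4\ell}\Big)t .
\]
Then $R(t_1)=D-\sqrt{mt_1}-Vt_1>0$. It suffices to show that $\dist(0,\supp\mu_t)>R(t)$ on $[0,t_1]$. This holds at $t=0$, and the left side is continuous because $u$ is bounded. Suppose that equality occurs for the first time at $t_*\le t_1$.

For $t<t_*$ and $|x|>R(t)$ let
\[
\psi(x,t)=\frac1{|x|-R(t)},\qquad I_1(t)=\int\psi\,d\mu_t,\qquad I_2(t)=\int\psi^2\,d\mu_t .
\]
Let $R<|x|\le|y|$, $x\ne y$, and write $a=\psi(x,t)\ge b=\psi(y,t)$. We have $\nabla\psi(x)=-a^2x/|x|$ and
\[
(x-y)^\perp\cdot x=(x-y)^\perp\cdot y=x^\perp\cdot y,\qquad |x^\perp\cdot y|\le|x|\,|x-y| .
\]
Since $a-b=ab(|y|-|x|)$ and $1/|y|\le b$, it follows that
\begin{align*}
4\pi|H_\psi(x,y)|=\frac{|x^\perp\cdot y|}{|x-y|^2}\Big(\frac{a^2}{|x|}-\frac{b^2}{|y|}\Big)
&\le\frac1{|x-y|}\Big(a^2-b^2+b^2\,\frac{|y|-|x|}{|y|}\Big)\\
&\le ab(a+b)+b^3\le\tfrac32\,ab(a+b).
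\end{align*}
The last expression is symmetric in $x$ and $y$, so $\iint|H^\alpha_\psi|\,d\mu_t\,d\mu_t\le\frac3{4\pi}I_1I_2$. On compact subintervals of $[0,t_*)$, the function $\psi$ and its derivatives are bounded on $\supp\mu_t$. We may therefore differentiate along the flow and symmetrize, which gives
\[
I_1'\le\Big(R'+V+\frac3{4\pi}I_1\Big)I_2=\frac14\Big(\frac3\pi I_1-\frac m\ell\Big)I_2 .
\]
As $I_1(0)\le m/\ell$ and $3<\pi$, we conclude that $I_1\le m/\ell$ on $[0,t_*)$. By Fatou's lemma the same bound holds at $t_*$, with $\psi=+\infty$ on the circle $|x|=R(t_*)$.

Some trajectory $x(t)$ starting in $\supp\mu_0$ reaches this circle at time $t_*$. Since $|x(t)|>R(t)$ at earlier times, its speed at $t_*$ is at least $|R'|=V+m/4\ell$. On the other hand, $|x(t_*)-y|\ge|y|-R(t_*)$ for $y\in\supp\mu_{t_*}$. Hence its speed is at most $V+I_1(t_*)/2\pi\le V+m/(2\pi\ell)$. This is a contradiction.
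\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Fix $\alpha>0$, and let $\mu^1_t$, $\mu^2_t$, $f_t$ be the push-forwards of $\mu^1$, $\mu^2$, $f$ by the flow. The Lebesgue norms of $f_t$ are constant, so $|K^\alpha*f_t|\le U$. The distance $d(t)$ between the supports of $\mu^1_t$ and $\mu^2_t$ is continuous. As long as it is at least $d/2$, Lemma~\ref{lem:speed} applies to $\mu^1$ with $V=U+\|\mu^2\|/(\pi d)$, and likewise to $\mu^2$. For such times $t\le T$,
\[
d-d(t)\le\sqrt{2mt}+\frac{mt}{\pi d}+2Ut\le\Big(\frac1{\sqrt5}+\frac1{10\pi}+\frac1{50}\Big)d<\frac d2 .
\]
By continuity, $d(t)>d/2$ on all of $[0,T]$. Now $q_t^+\le\mu^1_t+|f_t|$ and $q_t^-\le\mu^2_t+|f_t|$. Hence for $r<d/2$,
\[
(q_t^+\otimes q_t^-)(\{|x-y|<r\})\le(m+\|f\|_{L^1})\sup_{|E|\le\pi r^2}\int_E|f|\,dx .
\]
The right side does not depend on $\alpha$ or $t$, and tends to zero with $r$. Theorem~\ref{thm:criterion} and Proposition~\ref{prop:energy} complete the proof.
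\end{proof}

\section{Birkhoff-Rott-$\alpha$ equation}\label{sec:BR}

Let $x^{in}:I\to\R^2$ parametrize at most countably many locally rectifiable curves by arc length. The curves may be unbounded and may intersect. Let $\gamma\in L^1(I)$ be the density of vorticity, so that $q^{in}=(x^{in})_\#(\gamma\,d\sigma)$. By Theorem~\ref{thm:OS}, the sheet $x^\alpha(\sigma,t)=\eta_t(x^{in}(\sigma))$ solves the BR-$\alpha$ equation of \cite{BLT},
\[
\partial_tx^\alpha(\sigma,t)=\int_IK^\alpha\big(x^\alpha(\sigma,t)-x^\alpha(\sigma',t)\big)\,\gamma(\sigma')\,d\sigma',
\]
and its vorticity is $q^\alpha_t=x^\alpha(\cdot,t)_\#(\gamma\,d\sigma)$. Theorems~\ref{thm:main} and~\ref{thm:mixed}, and Lemma~\ref{lem:speed} with $V=0$, give the following.

\begin{corollary}
Let $m=\|\gamma\|_{L^1}>0$. Along a subsequence of any sequence $\alpha\to0$, the BR-$\alpha$ vorticities converge to a weak solution $q$ of the Euler equations

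\emph{(i)} for all $t\ge0$, if $\gamma\ge0$; in this case $\supp q_t$ lies within distance $\sqrt{mt}$ of $\supp q^{in}$;

\emph{(ii)} for $0\le t\le d^2/(10m)$, if the sets $x^{in}(\{\gamma>0\})$ and $x^{in}(\{\gamma<0\})$ are at distance $d>0$.
\end{corollary}

Integrability of $\gamma$ is the assumption under which the BR-$\alpha$ equation is derived in \cite{BLT}. It does not imply $q^{in}\in H^{-1}_{loc}$, even for a straight segment. For example, if $\gamma(\sigma)=\sigma^{-1}|\log\sigma|^{-3/2}$ on $(0,\frac12)$, the interval $(0,r)$ carries mass $2|\log r|^{-1/2}$, and
\[
\iint\log^+\frac1{|x-y|}\,dq^{in}\,dq^{in}=\int_0^1(q^{in}\otimes q^{in})(\{|x-y|<r\})\,\frac{dr}r\ge\int_0^{1/2}\frac{4\,dr}{r|\log r|}=\infty .
\]

\section{Failure of convergence in the presence of a dipole}\label{sec:dipole}

In this section we show that \eqref{eq:nodipole} cannot be dropped, and that \eqref{eq:UI} cannot be replaced by smallness of the negative mass. We identify $\R^2$ with $\mathbb C$, so that $2\pi K(z)=i/\bar z$. The rotating pair
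\begin{equation}\label{eq:pair}
q_t=2\pi\big(\delta_{e^{i\Omega t}/2}+\delta_{-e^{i\Omega t}/2}\big)
\end{equation}
is a weak solution of the Euler equations only if $\Omega=2$. This is seen by taking $\psi$ in \eqref{eq:weak} linear near one vortex and zero near the other.

\begin{theorem}\label{thm:dipole}
For every sufficiently small $\kappa>0$ there are $0<\alpha_n\to0$ and Euler-$\alpha_n$ solutions $q^n$, each consisting of four point vortices with circulations $2\pi$, $2\pi$, $2\pi\kappa$, $-2\pi\kappa$, that converge weak-$*$, locally uniformly in $t\ge0$, to \eqref{eq:pair} with
\[
\Omega=2+2\kappa^2 .
\]
In particular, the limit is not a weak solution of the Euler equations. The same limit is attained by exact solutions of the point vortex system.
\end{theorem}

The two weak vortices form a narrow, fast dipole, which travels back and forth between the strong ones and carries momentum from one to the other. That fast dipoles carry a stress is the mechanism of the convex integration in \cite{BCK,Li}; here it is produced by the vortex dynamics itself. We first solve a limiting case of the classical scattering of a dipole by a vortex (compare \cite{Aref}). We then use the standard shooting method for reversible systems to obtain an orbit that is periodic up to rotation, and compute its rate of rotation.

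Consider the point vortex system with circulations $2\pi$ at $x_1,x_2$ and $\pm2\pi\kappa$ at $x_\pm$. Define $Z,z,p$ and $Q$ by
\[
Z=x_2-x_1,\qquad x_\pm=x_1+z\pm\tfrac i2\kappa p,\qquad Q(\zeta)=\overline{\zeta^2+\kappa^2p^2/4}.
\]
The equations of motion give $\dot x_1=-i/\bar Z+\kappa^2\bar p/Q(z)$ and $\dot x_2=i/\bar Z+\kappa^2\bar p/Q(z-Z)$, and
\begin{equation}\label{eq:four}
\begin{split}
\dot z&=\frac1{\bar p}+\frac{i\bar z-\kappa^2\bar p}{Q(z)}+\frac{i(\bar z-\bar Z)}{Q(z-Z)}+\frac i{\bar Z},\\
\dot p&=\frac{i\bar p}{Q(z)}+\frac{i\bar p}{Q(z-Z)},\\
\dot Z&=\frac{2i}{\bar Z}+i\kappa^2\dot p+\frac{2\kappa^2\bar p}{Q(z-Z)} .
\end{split}
\end{equation}
The impulse $x_1+x_2+i\kappa^2p$ is conserved. For $L$ large and $J>0$ we take
\begin{equation}\label{eq:data}
x_2(0)=-x_1(0)=L/2,\qquad z(0)=-1,\qquad p(0)=-iJ .
\end{equation}
All four vortices then start on the real axis.

\subsection{Step 1. Scattering by one vortex.}

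For $\kappa=0$ and $L=\infty$, system \eqref{eq:four} reduces to
\begin{equation}\label{eq:model}
\dot z=\frac1{\bar p}+\frac i{\bar z},\qquad \dot p=\frac{i\bar p}{\bar z^2}.
\end{equation}
The derivative of $\bar zp$ is real, so $\bar zp=\xi+iJ$ with $\xi$ real and $\xi(0)=0$. With $r=|z|$, we compute
\[
\dot\xi=1+\frac{2J}{r^2},\qquad r\dot r=\frac\xi{|p|^2},\qquad \frac d{dt}\log|p|=\frac{2J\dot r}{r^3},\qquad \frac d{dt}\arg z=\frac1{r^2}\Big(1+\frac J{|p|^2}\Big).
\]
Hence $\xi\ge t$, the radius $r$ increases from $1$, and $|p|=JE(r)$ with $E(r)=e^{J(1-r^{-2})}$. The solution is global, and $r\ge t/(Je^J)$. Since $\xi=J\sqrt{r^2E^2-1}$, the total increase of $\arg z$ is
\[
\Theta(J)=\int_1^\infty\frac{1+JE^2}{r\sqrt{r^2E^2-1}}\,dr .
\]
By dominated convergence this integral is continuous in $J\ge0$. Moreover $\Theta(0)=\pi/2$, and $\Theta(J)\ge\int_1^\infty JEr^{-2}dr\ge J$. We can therefore fix $0<J_1<J_2$ such that
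\[
\Theta(J_1)=\tfrac56\pi,\qquad \Theta(J_2)=\tfrac76\pi,\qquad |\Theta-\pi|\le\tfrac\pi6\ \text{ on }[J_1,J_2].
\]
As $t\to\infty$, we have $z/r\to-e^{i\Theta}$ and $\arg(\bar zp)\to0$. Thus
\begin{equation}\label{eq:asym}
p\to p_\infty:=Je^Je^{i(\Theta-\pi)},\qquad z/t\to w:=1/\bar p_\infty .
\end{equation}
Both limits are uniform in $J\in[J_1,J_2]$, because $|\dot p|\le C(1+t)^{-2}$ and $|\dot z-1/\bar p|\le C(1+t)^{-1}$. Note that $\arg w=\Theta-\pi$.

\subsection{Step 2. Shooting.}

In this step $c,C>0$ and the implied constants depend only on $J_1$ and $J_2$. We choose first $\delta$ small, then $t_1$ large, and finally $\kappa$ and $1/L$ small. Let $J\in[J_1,J_2]$ and $t_L=2L/(3|w|)$.

In the variables $(z,p,Z-L)$, system \eqref{eq:four} is a regular perturbation of \eqref{eq:model} with parameters $\kappa$ and $1/L$. By continuous dependence and \eqref{eq:asym}, the solution with data \eqref{eq:data} exists on $[0,t_1]$, satisfies $|Z-L|\le1$ there, and
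\[
|p(t_1)-p_\infty|\le\delta^2/2,\qquad |z(t_1)-t_1w|\le\delta t_1/2 .
\]
We claim that it continues to $[t_1,t_L]$ with
\begin{equation}\label{eq:boot}
|p-p_\infty|\le\delta^2,\qquad |z-tw|\le\delta t,\qquad |Z-L|\le L/10 .
\end{equation}
Indeed, while \eqref{eq:boot} holds, we have $ct\le|z|\le7L/10$ and $|z-Z|\ge L/5$. Hence $|Q(z)|\ge ct^2$ and $|Q(z-Z)|\ge cL^2$. There are thus no collisions, and \eqref{eq:four} gives
\[
|\dot p|\le\frac C{t^2},\qquad \Big|\dot z-\frac1{\bar p}\Big|\le\frac Ct,\qquad |\dot Z|\le\frac CL+\frac C{t^2}.
\]
It follows that
\[
|p-p_\infty|\le\frac{\delta^2}2+\frac C{t_1}<\delta^2,\qquad |\dot z-w|\le C\delta^2+\frac C{t_1}\le\frac\delta2,\qquad |Z-L|\le C .
\]
These bounds improve all three inequalities in \eqref{eq:boot}, which proves the claim.

The midpoint of $x_+$ and $x_-$ lies on the perpendicular bisector of $[x_1,x_2]$ exactly when $\beta:=\re(z/Z)-\frac12$ vanishes. On $[t_1,t_L]$,
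\[
L\dot\beta=\re w+O(\delta+t_1^{-2}+L^{-1})>0 .
\]
Also $\beta(t_1)<0$ and $\beta(t_L)\ge\frac23\cos\frac\pi6-\frac12-C(\delta+L^{-1})>0$. Hence $\beta$ has exactly one zero $\tau$ in $(t_1,t_L)$. It depends continuously on $J$ by the implicit function theorem, and $cL\le\tau\le CL$. The continuous function of $J$
\[
\arg\frac{p(\tau)}{Z(\tau)}=\Theta(J)-\pi+O(\delta+L^{-1})
\]
is negative at $J_1$ and positive at $J_2$. We choose $J$, depending on $\kappa$ and $L$, so that it vanishes. Then $x_+-x_-=i\kappa p$ is orthogonal to $Z$ at time $\tau$, so both $x_+$ and $x_-$ lie on the bisector.

\subsection{Step 3. The rate of rotation.}

We now fix $\delta$, $t_1$ and $\kappa$, and let $L\to\infty$. All constants are independent of $L$. Put $\phi=\arg Z(\tau)=O(1/L)$.

On $[0,\tau]$ we have $|\dot p|\le C(1+t)^{-2}$, and hence $|\dot z-1/\bar p(\tau)|\le C(1+t)^{-1}$. Therefore $z(\tau)=\tau/\bar p(\tau)+O(\log L)$. The vector $1/\bar p(\tau)$ has the direction of $Z(\tau)$, so $\beta(\tau)=0$ gives $\tau/|p(\tau)|=L/2+O(\log L)$. Thus
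\[
\re p(\tau)=|p(\tau)|\cos\phi=\frac{2\tau}L+o(1).
\]
Integrating the last equation of \eqref{eq:four}, we obtain
\[
Z(\tau)-L=\frac{2i\tau}L+i\kappa^2\big(p(\tau)+iJ\big)+O(1/L).
\]
Its imaginary part reads $L\phi=(1+\kappa^2)\,2\tau/L+o(1)$. Since $\tau\ge cL$,
\begin{equation}\label{eq:rate}
L^2\phi/\tau\longrightarrow2+2\kappa^2 .
\end{equation}

\subsection{Step 4. Reflection and rescaling.}

The point vortex system is invariant under rotations, and under reflections combined with time reversal. Let $R_0$ be the reflection in the real axis, and $R_1$ the reflection in the bisector at time $\tau$. At that time $R_1$ fixes $x_\pm$ and exchanges the equal vortices $x_1$ and $x_2$. The solution therefore continues to $[0,2\tau]$: its configuration at time $2\tau-t$ is the image under $R_1$ of that at time $t$, with the labels $1$ and $2$ exchanged.

The initial configuration is fixed by $R_0$. Hence, up to this exchange, the configuration at time $2\tau$ is the image of the initial one under $R_1R_0$, a rotation through the angle $\pi+2\phi$. Iterating, we get a global solution without collisions, with $|p|\le C$ and $Z(t+2\tau)=e^{2i\phi}Z(t)$. Since $Z=L+O(1)$ on $[0,2\tau]$ and the impulse is conserved, we have uniformly in $t\ge0$
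\[
Z(t)=Le^{i\phi t/\tau}+O(1),\qquad x_1+x_2=O(1),\qquad x_+-x_-=O(1).
\]

The rescaled positions $L^{-1}x_j(L^2t)$ solve the same point vortex system. By \eqref{eq:rate}, the two strong vortices converge to $\mp e^{i\Omega t}/2$ with $\Omega=2+2\kappa^2$, locally uniformly in $t$. The weak vortices are at distance $O(1/L)$ from each other and have opposite circulations, so their sum tends to zero weak-$*$, uniformly in $t$. This proves the last assertion of Theorem~\ref{thm:dipole}.

Finally, take $L=n$. On $[0,n]$ the rescaled vortices stay a positive distance apart. Away from the origin, $K$ is Lipschitz and $K^\alpha\to K$ uniformly. By Gr\"onwall's inequality we can choose $0<\alpha_n<1/n$ so that the Euler-$\alpha_n$ vortices with the same initial positions remain within $1/n$ of them on $[0,n]$. These solutions have the same limit, and Theorem~\ref{thm:dipole} is proved. \qed

\end{document}
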